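\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenstates of Dynamically Localized Spin Systems]{Clustering and an Area Law for the Eigenstates of\\ Dynamically Localized Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
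\maketitle

\centerline{\bf Abstract}

\medskip
Hamza, Sims and Stolz showed that a zero-velocity Lieb-Robinson bound implies exponential decay of ground state correlations, up to a factor which diverges as the spectral gap closes. We remove all dependence on the gap, and our bound is optimal for chains. If the spectrum is simple and the spins are bounded, we show moreover that the reduced density matrices of every eigenstate factorize in trace norm over distant regions, and that every eigenstate obeys an area law. The results hold in all dimensions, for regions of arbitrary shape, and also for random systems which are localized only in disorder average.

\section{Introduction}

Localization of a quantum spin system can be expressed through its dynamics, by the absence of information propagation, or through its eigenstates, by small correlations and small entanglement. It is natural to ask how much of the second description follows from the first.

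Building on an idea of Hastings \cite{H10}, Hamza, Sims and Stolz \cite{HSS} gave this question a precise form by introducing {\it zero-velocity Lieb-Robinson bounds}. They proved that such a bound implies exponential decay of ground state correlations, with a prefactor of order $\ln(1/\gamma)$, where $\gamma$ is the ground state gap. The gap of a disordered system typically closes as the volume grows, and then this estimate is lost in the thermodynamic limit. Later results, which we recall in Section~\ref{sec:prior}, either need stronger hypotheses, retain a factor depending on the volume, or concern free fermions.

We prove the following for spin systems over $\Z^\nu$ which satisfy a zero-velocity Lieb-Robinson bound.

(i) Ground state correlations decay exponentially, with constants independent of the gap, the volume and the size of the spins (Theorem~\ref{thm:cluster}). The same holds for every eigenvalue which is not the midpoint of two others. For spins $1/2$ in a continuously distributed random field this almost surely covers all eigenstates. For chains the bound at distance $d$ is $Cde^{-\eta d}$, where $\eta$ is the rate in the Lieb-Robinson bound, and this cannot be improved (Proposition~\ref{prop:sharp}).

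(ii) Suppose that the spectrum is simple and the spins are bounded. Then, in every eigenstate, the joint state of two distant regions is close in trace norm to a product state (Theorem~\ref{thm:factor}). Nothing is assumed about the size of level spacings or about coincidences between them.

(iii) Under the assumptions of (ii), the entanglement entropy of any eigenstate in any region is at most a constant times the size of the boundary of that region (Theorem~\ref{thm:area}). There is no logarithmic correction.

Each statement has a version in which the hypothesis and the conclusion are averaged over disorder. In the averaged version of (ii) the decay is exponential for $\nu=1$ and stretched exponential for $\nu\ge2$. To our knowledge, neither (ii) nor (iii) was known for $\nu\geq 2$, even under stronger forms of the Lieb-Robinson bound, and the averaged statements are new for general chains as well.

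Each of the three results is used in the proof of the next. For (i) we replace the singular time integral of \cite{HSS} by Parseval's identity. For (ii) we show that the trace distance from a given eigenstate, measured in a given region, defines a quasi-local conserved quantity. Finally, (iii) follows from (ii) by a multiscale argument for the mutual information.

\section{Lieb-Robinson Bounds and Correlation Decay without a Gap}

After fixing notation and recalling earlier work, we state and prove the gap-independent clustering theorem. An example then shows that it is optimal in one dimension.

\subsection{Quantum Spin Systems}

Let $N\subset\Z^\nu$ be a finite box, equipped with the $\ell^1$ distance. Each $x\in N$ carries a Hilbert space $\cH_x=\C^{n_x}$. We allow $n_x=1$, so that any finite set of spins can be completed to a box. For $X\subset N$ put
\[
\cH_X=\bigotimes_{x\in X}\cH_x,\qquad X^c=N\setminus X,\qquad \partial X=\{x\in X: d(x,X^c)=1\},
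\]
and let $\cA_X$ be the algebra of operators on $\cH_N$ supported in $X$. The Hamiltonian $H$ is any self-adjoint element of $\cA_N$, and $\tau_t(A)=e^{itH}Ae^{-itH}$. Define
\[
c_t(x,y)=\max\big\{\|[\tau_t(a),b]\|:\ a\in\cA_x,\ b\in\cA_y,\ \|a\|,\|b\|\le1\big\}=c_{-t}(y,x).
\]

\begin{definition}\label{def:zero}
Let $C_0,\eta>0$. We say that $H$ satisfies a zero-velocity Lieb-Robinson bound if
\begin{equation}\tag{U}
c_t(x,y)\le C_0e^{-\eta|x-y|}\qquad\text{for all }x\ne y\text{ and }t\in\R.
\end{equation}
A random $H$ satisfies this bound in disorder average if
\begin{equation}\tag{A}
\E\, c_t(x,y)\le C_0e^{-\eta|x-y|}\qquad\text{for all }x\ne y\text{ and }t\in\R.
\end{equation}
\end{definition}

Condition (U) is \cite[Definition 2.2]{HSS} for single sites, with a constant independent of the sites and without the factor $\min[|t|,1]$. It is a special case of (A). Below, $C$ and $\kappa$ denote positive constants which may change from line to line. In this section they depend only on $\nu$, $C_0$ and $\eta$.

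We write $\Av f=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(t)\,dt$. This is applied only to almost periodic functions, for which the limit exists. Set
\[
c_t(Y,Z)=\sum_{y\in Y,\,z\in Z}c_t(y,z),\qquad \bar c(Y,Z)=\Av c_t(Y,Z).
\]
Let $P_E$ be the projection onto $\ker(H-E)$. Then $\tau_t(A)=\sum_\omega e^{i\omega t}A_\omega$ is a finite sum, with
\[
A_\omega=\Av e^{-i\omega t}\tau_t(A)=\sum_EP_{E+\omega}AP_E .
\]

Let $\Pi_X:\cA_N\to\cA_X$ be the normalized partial trace. As in \cite{BHV}, we use that $\Pi_{Z^c}(O)$ is the Haar average of $uOu^*$ over products $u$ of single-site unitaries in $Z$. This gives
\begin{equation}\label{eq:twirl}
\|O-\Pi_{Z^c}O\|\le\sum_{z\in Z}\ \max_{b\in\cA_z,\,\|b\|\le1}\|[O,b]\|.
\end{equation}
If $A\in\cA_Y$, then $\|[\tau_t(A),b]\|\le2\|A\|\,\|\tau_{-t}(b)-\Pi_{Y^c}\tau_{-t}(b)\|$. Two applications of (\ref{eq:twirl}) therefore show that, for disjoint $Y$ and $Z$,
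\begin{equation}\label{eq:local}
\|\tau_t(A)-\Pi_{Z^c}\tau_t(A)\|\le2\|A\|\,c_t(Y,Z),\qquad A\in\cA_Y .
\end{equation}

\subsection{Some Prior Results}\label{sec:prior}

Exponential clustering for gapped ground states was proven in \cite{NS,HK}. Under a zero-velocity bound, \cite[Theorem 2.3]{HSS} estimates the ground state correlations of normalized observables supported in sets $J$ and $K$ at distance $d$ by
\begin{equation}\label{eq:HSS}
\Big[1+\frac{C(J,K)}{\pi}\Big(2-\ln\frac{\gamma}{\sqrt{\pi\eta d}}\Big)\Big]e^{-\eta d},
\end{equation}
where $C(J,K)$ is the constant in the Lieb-Robinson bound.

The work closest to ours is that of Friesdorf, Werner, Brown, Scholz and Eisert \cite{FWBSE}. They obtain clustering of all eigenstates from a stronger, deterministic form of localization together with conditions on the energy gaps. For chains they deduce an area law from the theorem of Brand\~ao and Horodecki \cite{BH}. A detailed comparison is given in Section~\ref{sec:conrem}, and the limitations of these general results for random systems are discussed in the review \cite{ANSS}.

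For the random xy chain, volume-independent clustering of all eigenstates is due to Sims and Warzel \cite{SW}, and the area law to Abdul-Rahman and Stolz \cite{AS}, who extended an argument of Pastur and Slavin \cite{PS}. These proofs use the free fermion structure. For general chains, Nachtergaele and Reschke \cite{NR}, following \cite{CKVA}, showed that a zero-velocity bound makes the time averages of local observables quasi-local. We use this idea repeatedly. Borgnia et al.\ \cite{Borgnia} derive clustering and area laws for chains from a different hypothesis, the existence of a quasi-local diagonalizing unitary. An area law for gapped unique ground states on the square lattice appears in the recent preprint \cite{OAI}.

\subsection{Correlation Decay}

Call an eigenvalue $E$ of $H$ {\it unpaired} if there is no $\omega\neq0$ for which $E+\omega$ and $E-\omega$ are both eigenvalues. This is the non-symmetric gap condition of \cite{FWBSE}, imposed at a single energy. The ground state energy is always unpaired. For disjoint non-empty $J,K\subset N$ let
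\[
Q(J,K)=\sup\sum_{E'\ne E}|\langle\psi,AP_{E'}B\psi\rangle|.
\]
Here the supremum is over all unpaired $E$, all unit vectors $\psi\in\ker(H-E)$, and all $A\in\cA_J$, $B\in\cA_K$ of norm at most one. For such $E,\psi,A,B$ we clearly have
\[
\sup_{t\in\R}\big|\langle\psi,\tau_t(A)B\psi\rangle-\langle\psi,AP_EB\psi\rangle\big|\le Q(J,K).
\]

\begin{theorem}\label{thm:cluster}
Let $d=d(J,K)\ge1$. If {\rm (U)} holds, then
\begin{equation}\label{eq:clusterU}
Q(J,K)\le C\,|\partial J|\,|\partial K|\,d^{2\nu-1}e^{-\eta d}.
\end{equation}
If {\rm (A)} holds, then
\begin{equation}\label{eq:clusterA}
\E\,Q(J,K)\le C\,(|\partial J|\,|\partial K|)^{1/2}\,d^{\nu}e^{-\eta d/2}.
\end{equation}
\end{theorem}

We comment on the statement before proving it. For a ground state with $P_EB\psi=0$, the bound (\ref{eq:clusterU}) replaces the logarithm in (\ref{eq:HSS}) by a power of $d$ and keeps the rate $\eta$. The eigenvalue $E$ may be degenerate. If it is simple, then $\langle\psi,AP_EB\psi\rangle=\langle\psi,A\psi\rangle\langle\psi,B\psi\rangle$. The proof of (\ref{eq:HSS}) uses the Lieb-Robinson bound only for the pair $(J,K)$. Our gain comes from using it also at the sites in between, by means of the following lemma, which holds for any $H$.

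\begin{lemma}\label{lem:parseval}
Let $\psi$ be a unit eigenvector for an unpaired eigenvalue $E$, let $\|A\|,\|B\|\le1$, and let $L_1\subset\dots\subset L_m\subset N$. Put $a_0=b_{m+1}=1$ and, for $1\le i\le m$,
\[
a_i^2=\Av\|\tau_t(A)-\Pi_{L_i}\tau_t(A)\|^2,\qquad b_i^2=\Av\|\tau_t(B)-\Pi_{L_i^c}\tau_t(B)\|^2 .
\]
Then
\[
\sum_{E'\ne E}|\langle\psi,AP_{E'}B\psi\rangle|\le2\sum_{i=0}^ma_ib_{i+1}.
\]
\end{lemma}

\begin{proof}
We have
\[
\langle\psi,[A_{-\omega},B_\omega]\psi\rangle=\langle\psi,AP_{E+\omega}B\psi\rangle-\langle\psi,BP_{E-\omega}A\psi\rangle .
\]
If $\omega\ne0$ and $P_{E+\omega}\ne0$, then $P_{E-\omega}=0$. It is thus enough to bound $\sum_\omega|\langle\psi,[A_{-\omega},B_\omega]\psi\rangle|$.

Define linear maps on $\cA_N$ by
\[
\Delta_0=\Pi_{L_1},\qquad \Delta_i=\Pi_{L_{i+1}}({\rm id}-\Pi_{L_i})\quad(0<i<m),\qquad \Delta_m={\rm id}-\Pi_{L_m},
\]
and by $\Gamma_i={\rm id}-\Pi_{L_{i+1}^c}$ for $0\le i<m$, $\Gamma_m={\rm id}$. The $\Delta_i$ sum to the identity, and for $i<m$ the range of $\Delta_i$ commutes with $\cA_{L_{i+1}^c}$. Hence
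\[
[A_{-\omega},B_\omega]=\sum_{i=0}^m[\Delta_iA_{-\omega},\Gamma_iB_\omega].
\]
Fix $i$, and write $X_\omega=\Delta_iA_\omega$ and $Y_\omega=\Gamma_iB_\omega$. By Parseval's identity,
\[
\sum_\omega\|X_\omega\psi\|^2=\Av\|\Delta_i(\tau_t(A))\psi\|^2\le a_i^2,\qquad \sum_\omega\|Y_\omega\psi\|^2\le b_{i+1}^2,
\]
and the same bounds hold for $X_\omega^*$ and $Y_\omega^*$. The Cauchy-Schwarz inequality now gives
\[
\sum_\omega|\langle\psi,[X_{-\omega},Y_\omega]\psi\rangle|\le\sum_\omega\big(\|X_{-\omega}^*\psi\|\|Y_\omega\psi\|+\|Y_\omega^*\psi\|\|X_{-\omega}\psi\|\big)\le2a_ib_{i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Take $m=d$ and $L_i=\{x\in N:d(x,J)<i\}$. For $1\le i\le d$, (\ref{eq:local}) shows that $a_i\le\alpha_i$ and $b_i\le\beta_i$, where
\[
\alpha_i^2=4\Av\min\{1,c_t(J,L_i^c)\}^2,\qquad \beta_i^2=4\Av\min\{1,c_t(K,L_i)\}^2 .
\]
With $\alpha_0=\beta_{d+1}=1$ we obtain $Q(J,K)\le2\sum_{i=0}^d\alpha_i\beta_{i+1}$.

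A shortest path from $y\in J$ to $z\in L_i^c$ passes through some $w\in\partial J$, and $|w-z|\ge i$. Therefore
\[
\sum_{y\in J,\,z\in L_i^c}e^{-\eta|y-z|}\le C|\partial J|f(i),\qquad f(i)=(1+i)^{\nu-1}e^{-\eta i}.
\]
Since $d(K,L_{i+1})\ge d-i$, the corresponding sum for $K$ and $L_{i+1}$ is at most $C|\partial K|f(d-i)$. Under (U) it follows that $\alpha_i\le C|\partial J|f(i)$ and $\beta_{i+1}\le C|\partial K|f(d-i)$ for $0\le i\le d$, which proves (\ref{eq:clusterU}). Under (A) the same bounds hold for $\E\alpha_i^2$ and $\E\beta_{i+1}^2$, because $\min\{1,s\}^2\le s$. Then (\ref{eq:clusterA}) follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Optimality for Chains}

The factor $d$ in (\ref{eq:clusterU}) is needed when $\nu=1$.

\begin{proposition}\label{prop:sharp}
For each $\eta>0$ there are $C_0,c>0$ with the following property. For every $d\ge2$, some Hamiltonian on the chain $\{0,\dots,d\}$ satisfies {\rm (U)} and has a unique ground state $\psi$ with
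\[
\langle\psi,AB\psi\rangle-\langle\psi,A\psi\rangle\langle\psi,B\psi\rangle\ge c\,d\,e^{-\eta d}
\]
for suitable $A\in\cA_0$ and $B\in\cA_d$ of norm one.
\end{proposition}

\begin{proof}
The sites $0$ and $d$ carry spins $1/2$. For $0<k<d$ let $m=2^k$, and let $\cH_k$ be the Fock space of $2m$ fermionic modes $f_1,\dots,f_m,f_1',\dots,f_m'$. On $\cH_k$ define
\[
h_k=\sum_{n=1}^mn\,(f_n^*f_n+f_n'^*f_n'),\qquad g=m^{-1/2}\sum_{n=1}^m(f_n+f_n^*),\qquad X_k=igg',
\]
where $g'$ is formed from the $f_n'$ in the same way as $g$. Then $X_k$ is a self-adjoint unitary with vacuum expectation zero. Let $H_0=\sum_kh_k-\sigma_0^x-\sigma_d^x$, and write $O(t)=e^{itH_0}Oe^{-itH_0}$.

We have $\|g(t)-g\|\le m|t|$ and $g(t)g+gg(t)=2s(t)$, where $s(t)=m^{-1}\sum_{n}\cos nt$. The same holds for $g'$, and $[X_k(t),X_k]=2s(t)\big(g(t)g-g'g'(t)\big)$. For $0<|t|\le\pi$ it follows that
\[
\|[X_k(t),X_k]\|\le4\min\{2^k|t|,\ \pi/(2^k|t|)\}.
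\]
By periodicity, $\sum_k\|[X_k(t),X_k]\|$ is bounded uniformly in $t$ and $d$.

Put $p_k=e^{-\eta k}$, $q_k=e^{-\eta(d-k)}$, $R=\sum_kp_kX_k$, $R'=\sum_kq_kX_k$, and
\[
W=e^{i\sigma_0^zR/2}\,e^{i\sigma_d^zR'/2},\qquad H=WH_0W^* .
\]
All terms in the two exponents commute. With $\tilde a=W^*aW$ we have $\|[\tau_t(a),b]\|=\|[\tilde a(t),\tilde b]\|$, and the evolution under $H_0$ preserves supports. We verify (U) in three cases, for $a$ and $b$ of norm one.

If $a\in\cA_j$ with $0<j<d$, then $\tilde a$ is the sum of $a$, a term of norm $O(p_j)$ in $\cA_{\{0,j\}}$, a term of norm $O(q_j)$ in $\cA_{\{j,d\}}$, and a remainder of norm $O(p_jq_j)$. So for distinct interior sites, $c_t(j,k)=O(p_jp_k+q_jq_k+e^{-\eta d})$.

If $a\in\cA_0$ and $b\in\cA_k$ with $0<k<d$, then up to errors $O(p_k)$ the operator $\tilde b$ is supported in $\{k,d\}$ and $\tilde a$ in its complement. So $c_t(0,k)=O(p_k)$, and likewise $c_t(d,k)=O(q_k)$.

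If $a\in\cA_0$ and $b\in\cA_d$, then $\tilde a=e^{-i\sigma_0^zR/2}ae^{i\sigma_0^zR/2}$, and similarly for $\tilde b$. Among the factors of $\tilde a(t)$ and $\tilde b$, only the exponentials fail to commute with each other. Thus $c_t(0,d)\le\|[R(t),R']\|=O(e^{-\eta d})$. This proves (U).

The ground state of $H$ is $W\varphi$, where $\varphi$ is the product ground state of $H_0$. In $\varphi$ the $X_k$ are independent symmetric signs. Take $A=\sigma_0^y$ and $B=\sigma_d^y$. Since $\tilde A=\sigma_0^y\cos R-\sigma_0^x\sin R$, and similarly for $\tilde B$, both have expectation zero. Their correlation is
\begin{align*}
\langle\varphi,\sin R\sin R'\,\varphi\rangle&=\frac12\Big(\prod_k\cos(p_k-q_k)-\prod_k\cos(p_k+q_k)\Big)\\
&\ge\Big(\prod_k\cos p_k\cos q_k\Big)\sum_k\tan p_k\tan q_k .
\end{align*}
The last product is bounded below by a positive constant independent of $d$, and the sum is at least $(d-1)e^{-\eta d}$.
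\end{proof}

\section{Factorization of Eigenstates}\label{sec:factor}

For large regions, small correlations of all products $AB$ do not force the joint state to be close to a product state. In this section we prove that stronger property. In this section and the next we assume:

\medskip
\noindent{\bf (S)} $n_x\le D$ for all $x$, and all eigenvalues of $H$ are (almost surely) simple.
\medskip

\noindent The constants $C$ and $\kappa$ may now also depend on $D$. Let $\cE$ be an orthonormal eigenbasis of $H$. For $\xi\in\cE$, let $E_\xi$ be its energy and $\rho_X^\xi$ its reduced density matrix on $X$. Put
\[
\Theta(J,K)=\max_{\psi\in\cE}\big\|\rho^\psi_{J\cup K}-\rho^\psi_J\otimes\rho^\psi_K\big\|_1 .
\]

\begin{theorem}\label{thm:factor}
Assume {\rm (S)} and let $d=d(J,K)\ge1$. If {\rm (U)} holds, then
\[
\Theta(J,K)\le C|\partial J|^{1/2}e^{-\kappa d}.
\]
If {\rm (A)} holds, then
\[
\E\,\Theta(J,K)\le C|\partial J|^{1/2}e^{-\kappa d^{1/\nu}} .
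\]
\end{theorem}

Simplicity cannot be omitted, since for $H=0$ every vector is an eigenvector. The proof rests on two lemmas. The first supplies a large family of quasi-local conserved quantities. The second says that an eigenstate is determined by its restrictions to two overlapping regions which cover $N$.

\subsection{Quasi-Local Functions of the Eigenstate}

By (S), the operators commuting with $H$ are exactly the functions $F$ on $\cE$, acting by $F\xi=F(\xi)\xi$. For $Y\subset N$ consider the pseudometric
\[
T_Y(\xi,\xi')=\tfrac12\|\rho_Y^\xi-\rho_Y^{\xi'}\|_1\in[0,1]
\]
on $\cE$. Let $\Lip(Y)$ be the set of $F:\cE\to[0,1]$ with $|F(\xi)-F(\xi')|\le T_Y(\xi,\xi')$, and let
\[
\theta(x,Y)=\sup\{\|[F,a]\|:\ F\in\Lip(Y),\ a\in\cA_x,\ \|a\|\le1\}.
\]

\begin{lemma}\label{lem:lip}
Let $d=d(x,Y)\ge1$. Under {\rm (A)} we have $\E\,\theta(x,Y)\le Ce^{-\kappa d^{1/\nu}}$. Under {\rm (U)} we have $\theta(x,Y)\le Ce^{-\kappa d}$.
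\end{lemma}

\begin{proof}
Let $a\in\cA_x$ with $\|a\|\le1$. Let $F:\cE\to[0,1]$ have Lipschitz constant $L$ with respect to $T_Y$, and let $V\ni x$ be disjoint from $Y$. We first claim that
\begin{equation}\label{eq:step1}
\|[F,a]\|\le4\,\bar c(\{x\},V^c)+2L\,D^{2|V|}\,\bar c(Y,V).
\end{equation}

Let $w\in\cA_V$ be unitary and $\xi,\xi'\in\cE$. Choose $O\in\cA_Y$ with $\|O\|\le1$ and $\langle\xi',O\xi'\rangle-\langle\xi,O\xi\rangle=2T_Y(\xi,\xi')$. Its time average $O_0$ is the function $\xi\mapsto\langle\xi,O\xi\rangle$. By (\ref{eq:local}),
\[
2T_Y(\xi,\xi')\,|\langle\xi',w\xi\rangle|=|\langle\xi',[O_0,w]\xi\rangle|\le2\|O_0-\Pi_{V^c}O_0\|\le4\bar c(Y,V).
\]
Thus every matrix element of $[F,w]$ in the basis $\cE$ is bounded by $2L\bar c(Y,V)$. The matrix $[F,w_\omega]$ retains only the elements with $E_{\xi'}-E_\xi=\omega$. By simplicity there is at most one of these in each row and each column. Hence
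\begin{equation}\label{eq:oneomega}
\|[F,w_\omega]\|\le2L\bar c(Y,V)\qquad\text{for all }\omega .
\end{equation}

Let $(\cdot,\cdot)$ be the Hilbert-Schmidt inner product for the normalized trace. The algebra $\cA_V$ has an orthonormal basis of at most $D^{2|V|}$ unitaries $w^j$, for example the products of clock and shift matrices. Components of different frequencies are orthogonal, so
\[
\Pi_V\tau_t(a)=\sum_j(w^j,\tau_t(a))\,w^j=\sum_{j,\omega}e^{i\omega t}(w^j_\omega,a_\omega)\,w^j .
\]
Consequently
\[
a':=\Av\tau_{-t}\big(\Pi_V\tau_t(a)\big)=\sum_{j,\omega}(w^j_\omega,a_\omega)\,w^j_\omega .
\]
For each $j$ we have $\sum_\omega|(w_\omega^j,a_\omega)|\le1$ by the Cauchy-Schwarz inequality. Also $\|a-a'\|\le2\bar c(\{x\},V^c)$ by (\ref{eq:local}). Together with (\ref{eq:oneomega}) this proves (\ref{eq:step1}).

Now let $V$ be the ball of radius $\kappa_0d^{1/\nu}$ around $x$, where $\kappa_0\le1/2$ is so small that $D^{2|V|}\le Ce^{\eta d/8}$. Since $d(Y,V)\ge d/2$, we have $\E\,\bar c(Y,V)\le Ce^{-\eta d/4}$. The expectation of the right side of (\ref{eq:step1}) is therefore at most
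\begin{equation}\label{eq:step1b}
Ce^{-\kappa d^{1/\nu}}+CLe^{-\eta d/8}.
\end{equation}
With $L=1$ this proves the first assertion.

Assume (U), so that (\ref{eq:step1b}) bounds $\|[F,a]\|$ itself. We improve this to exponential decay, and may suppose that $d$ is large. Let $F\in\Lip(Y)$ and $L=\lceil e^{\eta d/32}\rceil$, and write
\[
F=\frac1L\sum_{j=0}^{L-1}F_j,\qquad F_j=\min\{1,\max\{0,LF-j\}\}.
\]
Each $F_j$ has Lipschitz constant $L$. Let $U$ be the ball of radius $d/2$ around $x$. We apply (\ref{eq:step1b}) at every site of $U$ and use (\ref{eq:twirl}) to find
\[
\|F_j-\Pi_{U^c}F_j\|\le C(d+1)^\nu\big(e^{-\kappa(d/2)^{1/\nu}}+Le^{-\eta d/16}\big)\le\tfrac14 .
\]
Then $G_j=\Av\tau_t(\Pi_{U^c}F_j)$ is a real function on $\cE$ with $|G_j-F_j|\le1/4$. By (\ref{eq:local}),
\[
\|[G_j,a]\|\le\Av\|[\Pi_{U^c}F_j,\tau_{-t}(a)]\|\le4\bar c(\{x\},U^c)\le Ce^{-\eta d/4}.
\]
Fix a smooth, compactly supported $\chi:\R\to[0,1]$ which equals $0$ on $[-\frac14,\frac14]$ and $1$ on $[\frac34,\frac54]$. Fourier inversion and the bound $\|[e^{isG_j},a]\|\le|s|\,\|[G_j,a]\|$ give $\|[\chi(G_j),a]\|\le Ce^{-\eta d/4}$.

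For each $\xi$, all but at most one of the numbers $F_j(\xi)$ lie in $\{0,1\}$, and for those we have $\chi(G_j(\xi))=F_j(\xi)$. Hence $\|F-L^{-1}\sum_j\chi(G_j)\|\le1/L$, and so $\|[F,a]\|\le2/L+Ce^{-\eta d/4}$.
\end{proof}

\subsection{Eigenstates Are Determined by Overlapping Restrictions}

Fix $J$ and $K$ as in Theorem~\ref{thm:factor}, and put
\[
J_k=\{x\in N:d(x,J)\le kd/9\},\qquad 0\le k\le8 .
\]
Thus $J_0=J$ and $K\subset J_8^c$. Call a pair $(Y,Z)$ {\it admissible} if it equals $(J_k,J_{k+1}^c)$ or $(J_{k+1}^c,J_k)$ for some $0\le k\le7$. Let
\[
\delta=\sum_{(Y,Z)\text{ admissible}}\Big(2\bar c(Y,Z)+\sum_{z\in Z}\theta(z,Y)\Big).
\]
By (\ref{eq:local}) and (\ref{eq:twirl}), every admissible pair satisfies
\begin{align}
\Av\|\tau_t(A)-\Pi_{Z^c}\tau_t(A)\|&\le\delta\|A\|&&\text{for }A\in\cA_Y,\label{eq:P1}\\
\|F-\Pi_{Z^c}F\|&\le\delta&&\text{for }F\in\Lip(Y).\label{eq:P2}
\end{align}

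If $y\in J_k$ and $z\in J_{k+1}^c$ have distance $n$, then $n>d/9$ and $y$ lies within distance $8n$ of $\partial J$. So there are at most $C|\partial J|n^{2\nu}$ such pairs of sites. Summing over $n$ and using Lemma~\ref{lem:lip}, we get
\begin{equation}\label{eq:delta}
\delta\le C|\partial J|e^{-\kappa d}\ \text{ under (U)},\qquad \E\,\delta\le C|\partial J|e^{-\kappa d^{1/\nu}}\ \text{ under (A)}.
\end{equation}

\begin{lemma}\label{lem:unique}
There is an absolute constant $\beta\in(0,1)$ with the following property. If $\delta\le\beta$ and $\xi,\xi'\in\cE$ satisfy $T_{J_1^c}(\xi,\xi')\le\beta$ and $T_{J_7}(\xi,\xi')\le\beta$, then $\xi=\xi'$.
\end{lemma}

The idea is that otherwise the same energy difference could be produced in two distant places. We transfer both transitions to the ground state, where Lemma~\ref{lem:parseval} applies, and find two nearly orthogonal vectors of equal energy.

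\begin{proof}
We use Uhlmann's theorem \cite{Uhl} and the Fuchs-van de Graaf inequality \cite{FvdG} in the following form: if $T_Y(\xi,\xi')\le s$, then there is a unitary $w\in\cA_{Y^c}$ with $\langle\xi',w\xi\rangle\ge1-s$, and hence $\|w\xi-\xi'\|\le\sqrt{2s}$. The symbol $\approx$ denotes equality up to an error bounded by an absolute constant times $\sqrt\beta$. Let $\varphi$ be the ground state, and shift $H$ so that $E_\varphi=0$. Suppose that $\xi\ne\xi'$, so that $\omega=E_{\xi'}-E_\xi\ne0$.

Choose a unitary $w\in\cA_{J_1}$ with $\langle\xi',w\xi\rangle\ge1-\beta$. The operator $G=w_\omega^*w_\omega$ is the function
\[
G(\zeta)=\|P_{E_\zeta+\omega}w\zeta\|^2\in[0,1],
\]
and $G(\xi)\ge1-2\beta$. By (\ref{eq:P1}), $G$ is within $2\delta$ of $\cA_{J_2}$. By (\ref{eq:P2}), the function $F=T_{J_3^c}(\cdot,\varphi)$ is within $\delta$ of $\cA_{J_2^c}$, and $F(\varphi)=0$. The density matrix $\sigma=\rho_{J_2}^\xi\otimes\rho_{J_2^c}^\varphi$ therefore satisfies
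\[
\sum_{\zeta\in\cE}\langle\zeta,\sigma\zeta\rangle\big(1-G(\zeta)+F(\zeta)\big)=\Tr\sigma(1-G+F)\le2\beta+4\delta+2\delta\le8\beta .
\]
So some $\zeta\in\cE$ has $G(\zeta)\ge1-8\beta$ and $F(\zeta)\le8\beta$. The second inequality yields a unitary $u\in\cA_{J_3}$ with $u\varphi\approx\zeta$. Put $u'=wu\in\cA_{J_3}$ and $\lambda=E_\zeta$. The first inequality shows that $u'\varphi\approx\zeta'$ for a unit eigenvector $\zeta'$ of energy $\lambda+\omega$.

Repeat this argument with $J_7^c,J_6^c,J_5^c$ in place of $J_1,J_2,J_3$. This gives unitaries $v,v'\in\cA_{J_5^c}$ and a number $\mu$ such that $v\varphi$ and $v'\varphi$ are, in the sense of $\approx$, unit eigenvectors of energies $\mu$ and $\mu+\omega$.

Next we show that these energies add. Uniformly in $t$,
\[
e^{itH}u'v\varphi=\tau_t(u')e^{itH}v\varphi\approx e^{it\mu}\tau_t(u')v\varphi\approx e^{it(\lambda+\mu+\omega)}u'v\varphi+e^{it\mu}[\tau_t(u'),v]\varphi .
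\]
In the last step we used $\tau_t(u')\varphi=e^{itH}u'\varphi$ and $[u',v]=0$. By (\ref{eq:P1}), $\Av\|[\tau_t(u'),v]\|\le2\delta$. Multiplying by $e^{-it(\lambda+\mu+\omega)}$ and averaging, we get $P_{\lambda+\mu+\omega}u'v\varphi\approx u'v\varphi$. In the same way, $P_{\lambda+\mu+\omega}uv'\varphi\approx uv'\varphi$. This projection has rank at most one, so
\[
1\approx|\langle u'v\varphi,uv'\varphi\rangle|=|\langle\varphi,(u'^*u)(v^*v')\varphi\rangle| .
\]

On the other hand, apply Lemma~\ref{lem:parseval} to $\varphi$, with $A=u'^*u$, $B=v^*v'$, $m=1$ and $L_1=J_4$. By (\ref{eq:P1}) we have $a_1^2,b_1^2\le2\delta$. Hence
\[
\langle\varphi,(u'^*u)(v^*v')\varphi\rangle\approx\langle u'\varphi,u\varphi\rangle\langle v\varphi,v'\varphi\rangle\approx0,
\]
since $\langle\zeta',\zeta\rangle=0$. For small $\beta$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}

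By (\ref{eq:delta}) and Jensen's inequality, it suffices to show that $\Theta(J,K)\le C\sqrt\delta$. Since $\Theta\le2$, we may assume that $\delta\le\beta$.

Fix $\psi\in\cE$. Let $\cH_J'$ be an auxiliary copy of $\cH_J$ and $e\in\cH_J'$ a unit vector. Exchange the factors $\cH_J$ and $\cH_J'$ in $\psi\otimes e$, and expand the result as
\[
\Psi=\sum_{\xi\in\cE}\xi\otimes e_\xi,\qquad e_\xi\in\cH_J'.
\]
The reduced state of $\Psi$ on $\cH_J'\otimes\cH_K$ is $\rho^\psi_{J\cup K}$. On $\cH_J'$ it is $\sum_\xi|e_\xi\rangle\langle e_\xi|=\rho_J^\psi$, and on $\cH_{J^c}$ it is $\rho^\psi_{J^c}$.

By (\ref{eq:P2}), the function $F=T_{J_1^c}(\cdot,\psi)$ is within $\delta$ of $\cA_{J^c}$. As $F(\psi)=0$, it follows that
\begin{equation}\label{eq:meanF}
\sum_\xi\|e_\xi\|^2F(\xi)=\langle\Psi,F\Psi\rangle\le2\delta .
\end{equation}
Let $\cS=\{\xi:F(\xi)\le\beta/2\}$ and $\Psi_\cS=\sum_{\xi\in\cS}\xi\otimes e_\xi$. Then
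\begin{equation}\label{eq:tail}
\|\Psi-\Psi_\cS\|^2=\sum_{\xi\notin\cS}\|e_\xi\|^2\le4\delta/\beta .
\end{equation}
By Lemma~\ref{lem:unique}, distinct $\xi,\xi'\in\cS$ satisfy $T_{J_7}(\xi,\xi')>\beta$.

Let $B$ be an operator on $\cH_J'\otimes\cH_K$ with $\|B\|\le1$. For a subset $\cS_+\subset\cS$ define
\[
G(\zeta)=1-\frac2\beta\min\Big\{\beta,\ \inf_{\xi\in\cS_+}T_{J_7}(\zeta,\xi)\Big\},\qquad\zeta\in\cE .
\]
Then $|G|\le1$, with $G=1$ on $\cS_+$ and $G=-1$ on $\cS\setminus\cS_+$. By (\ref{eq:P2}), $G$ is within $2\delta/\beta$ of $\cA_{J_8}$, which commutes with $B$. Since $G^2\Psi_\cS=\Psi_\cS$, we obtain
\[
|\langle\Psi_\cS,B\Psi_\cS\rangle-\langle G\Psi_\cS,BG\Psi_\cS\rangle|\le\|[G,B]\|\le4\delta/\beta .
\]
Averaging over all subsets $\cS_+$ removes the terms with $\xi\ne\xi'$ from the second inner product. With (\ref{eq:tail}) this gives
\[
\Tr B\rho^\psi_{J\cup K}=\langle\Psi,B\Psi\rangle=\sum_{\xi\in\cE}\Tr B\big(|e_\xi\rangle\langle e_\xi|\otimes\rho_K^\xi\big)+O(\sqrt\delta).
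\]
Finally, $\|\rho_K^\xi-\rho_K^\psi\|_1\le2F(\xi)$ because $K\subset J_1^c$. By (\ref{eq:meanF}), the last sum differs from $\Tr B(\rho_J^\psi\otimes\rho_K^\psi)$ by at most $4\delta$. Taking the supremum over $B$ and $\psi$ completes the proof. \qed

\section{The Area Law}\label{sec:area}

We now turn to the entanglement entropy $S_\psi(X)=-\Tr\rho_X^\psi\ln\rho_X^\psi$.

\begin{theorem}\label{thm:area}
Assume {\rm (A)} and {\rm (S)}. There is a constant $C$, depending only on $\nu$, $C_0$, $\eta$ and $D$, such that for every $X\subset N$,
\[
\E\Big(\max_{\psi\in\cE}S_\psi(X)\Big)\le C\,|\partial X| .
\]
In particular, under {\rm (U)} and {\rm (S)} every eigenstate satisfies $S_\psi(X)\le C|\partial X|$.
\end{theorem}

It is known that approximate factorization across a buffer bounds the entropy in terms of the volume of the buffer, see Hastings \cite[Appendix A]{H07}. For $\nu\ge2$ a single buffer costs at least a factor $\ln|\partial X|$; compare the logarithmically corrected area law in \cite{Cho}. We avoid this loss by using Theorem~\ref{thm:factor} on all length scales.

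\begin{proof}
We drop the index $\psi$. For disjoint sets write
\[
I(J:K)=S(J)+S(K)-S(J\cup K),\qquad I(J:K|L)=I(J:K\cup L)-I(J:L).
\]
We use the following standard consequences of strong subadditivity \cite{LRu} and of the purity of $\psi$. The quantity $I(J:K)$ is non-negative and increasing in $J$ and $K$, and removing one site lowers it by at most $2\ln D$. If $J,K,L,L'$ partition $N$, then
\begin{equation}\label{eq:dual}
I(J:K|L)=I(J:K|L')\le I(J:K\cup L').
\end{equation}

We also use the continuity bound of \cite[Lemma 2]{Win}: if two states on $\cH_J\otimes\cH_K$ satisfy $\frac12\|\rho-\sigma\|_1\le\varepsilon\le1$, then their conditional entropies $S(J\cup K)-S(K)$ differ by at most
\[
2\varepsilon\ln\dim\cH_J+(1+\varepsilon)\ln(1+\varepsilon)-\varepsilon\ln\varepsilon\le(2|J|\ln D+3)\sqrt\varepsilon .
\]
Apply this to $\rho_{J\cup K}$ and $\rho_J\otimes\rho_K$. By Theorem~\ref{thm:factor}, for non-random $J$ and $K$,
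\begin{equation}\label{eq:mutual}
\E\max_\psi I(J:K)\le C|J|^2e^{-\kappa\,d(J,K)^{1/\nu}}.
\end{equation}

For $W\subset\Z^\nu$ put $g(W)=I(W\cap X:W\cap X^c)$. This is increasing in $W$, vanishes on single sites, and equals $2S(X)$ if $W\supset N$.

\smallskip
{\it Subdividing one cube.} Let $W$ be a cube of side $2^k$ for which $Y=W\cap X$ and $Z=W\cap X^c$ are both non-empty. Divide it into $2^\nu$ children $W'$ of side $2^{k-1}$. Given $r\ge1$, let $R_W$ be the set of $x\in W\cap N$ which are within distance $2r$ of both $Y$ and $Z$, and within distance $r$ of a point of $\Z^\nu$ outside the child containing $x$. We claim that
\begin{equation}\label{eq:split}
g(W)\le\sum_{W'}g(W')+2|R_W|\ln D+\iota_W,
\end{equation}
where $\iota_W$ is a sum of at most $2^\nu+3$ terms $I(J:K)$ with $J\subset W$ and $d(J,K)>r$. The sets in these terms depend only on $N$, $X$, $W$ and $r$.

First we remove the interiors $Y^\circ=\{x\in Y:d(x,Y^c)>r\}$ and $Z^\circ=\{x\in Z:d(x,Z^c)>r\}$. By (\ref{eq:dual}),
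\[
I(Y:Z)-I(Y\setminus Y^\circ:Z)=I(Y^\circ:Z\,|\,Y\setminus Y^\circ)\le I(Y^\circ:Y^c).
\]
Then $Z^\circ$ can be removed in the same way. With $U=(Y\setminus Y^\circ)\cup(Z\setminus Z^\circ)$, and after also removing $R_W$, we get
\begin{equation}\label{eq:hollow}
g(W)\le g(U\setminus R_W)+2|R_W|\ln D+I(Y^\circ:Y^c)+I(Z^\circ:Z^c).
\end{equation}

Let $V\subset U$ consist of the sites of $W\cap N$ within distance $r$ of both $Y$ and $Z$. Partition $U\setminus R_W$ into $2^\nu+2$ sets $U_i$, namely the sets $(V\setminus R_W)\cap W'$ and the intersections of $U\setminus(V\cup R_W)$ with $Y$ and with $Z$. These sets have mutual distances greater than $r$, for the following reasons.
\begin{itemize}
\item A site of $V\setminus R_W$ has distance greater than $r$ from all other children.
\item A site of $Y\setminus V$ has distance greater than $r$ from $Z$.
\item A site of $U\setminus V$ is within distance $r$ of $N\setminus W$. If it is also within distance $r$ of $V$, then it belongs to $R_W$.
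\end{itemize}
We have $S(\bigcup_iU_i)=\sum_iS(U_i)-\sum_{i\ge2}I(U_i:U_1\cup\dots\cup U_{i-1})$. Combined with subadditivity for the parts in $X$ and in $X^c$, this gives
\[
g(U\setminus R_W)\le\sum_ig(U_i)+\sum_{i\ge2}I(U_i:U_1\cup\dots\cup U_{i-1}).
\]
Here $g((V\setminus R_W)\cap W')\le g(W')$, and $g$ vanishes on the remaining two sets. With (\ref{eq:hollow}) this proves (\ref{eq:split}).

\smallskip
{\it Summing over scales.} Choose $M$ such that all sides of $N$ are at most $2^M$. Translate the dyadic cubes of sides $1,2,\dots,2^M$ by a common vector, chosen uniformly from $\{0,\dots,2^M-1\}^\nu$ and independently of $H$. Then $N$ lies in a cube of side $2^{M+1}$ which is a union of $2^\nu$ of the translated cubes of side $2^M$. Starting from this cube we iterate (\ref{eq:split}), using
\[
r=r_k=2^{k/(2\nu+2)}
\]
for cubes of side $2^k$. Cubes which do not meet both $X$ and $X^c$ have $g=0$ and are discarded. Let $\mathcal W_k$ be the family of remaining cubes of side $2^k$. Then
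\[
2S(X)\le\sum_{k=1}^{M+1}\sum_{W\in\mathcal W_k}\big(2|R_W|\ln D+\iota_W\big).
\]

Each $W\in\mathcal W_k$ contains a point of $\partial X$, because $W\cap N$ is a box. Hence $|\mathcal W_k|\le|\partial X|$, and by (\ref{eq:mutual}),
\[
\sum_{W\in\mathcal W_k}\E\max_\psi\iota_W\le C|\partial X|\,4^{\nu k}e^{-\kappa r_k^{1/\nu}}
\]
for every translation.

The sets $R_W$, $W\in\mathcal W_k$, are disjoint. They lie among the at most $(4r_k+1)^\nu|\partial X|$ sites within distance $2r_k$ of $\partial X$. A fixed site is within distance $r_k$ of the exterior of its cube of side $2^{k-1}$ with probability at most $2\nu r_k/2^{k-1}$. The average of $\sum_{W\in\mathcal W_k}|R_W|$ over translations is therefore at most
\[
C|\partial X|\,r_k^{\nu+1}2^{-k}=C|\partial X|\,2^{-k/2}.
\]
Both bounds are summable over $k\ge1$, which proves the theorem.
\end{proof}

\section{Spin Systems in a Random Field}

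The spectral assumptions used above hold automatically in a continuously distributed field. For simplicity of the spectrum of the xy chain, see also \cite[Appendix A]{AS}.

\begin{corollary}\label{cor:field}
Let $n_x=2$ for all $x$, and let $H=H'+\sum_xh_x\sigma_x^z$. Assume that the $h_x$ have distributions without atoms and are independent of each other and of $H'$. Then almost surely all eigenvalues of $H$ are simple and unpaired. Thus {\rm (A)} alone implies {\rm (\ref{eq:clusterA})} for all eigenstates, as well as the averaged bounds of Theorems~\ref{thm:factor} and \ref{thm:area}.
\end{corollary}

\begin{proof}
Fix $H'$ and list the eigenvalues $E_i$ of $H$ with multiplicity. Let $p$ be the product of $E_j+E_k-2E_i$ over all triples of indices which are not all equal. It is symmetric in the eigenvalues, and hence a polynomial in $(h_x)$. If $p\ne0$, all eigenvalues are simple and unpaired.

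To see that $p$ is not the zero polynomial, number the sites and set $h_n=\lambda3^n$. As $\lambda\to\infty$, the eigenvalues are $\lambda\sum_ns_n3^n+O(1)$, with $s_n=\pm1$. For three sign sequences, the numbers $(s_n'+s_n''-2s_n)/2$ lie in $\{0,\pm1,\pm2\}$, and they all vanish only if $s=s'=s''$. Otherwise, divisibility by $3$ shows that $\sum_n(s_n'+s_n''-2s_n)3^n\ne0$. So $p\ne0$ for large $\lambda$. By Fubini's theorem, the zero set of $p$ has probability zero.
\end{proof}

As an example consider the anisotropic xy chain on $[1,n]$, with a field as in Corollary~\ref{cor:field}. If its one-particle Hamiltonian is dynamically localized in the sense of \cite[Definition 3.1]{HSS}, then \cite[Theorem 3.2]{HSS} gives
\[
\E\sup_t\|[\tau_t(A),B]\|\le C'\|A\|\|B\|e^{-\eta(k-j)},\qquad A\in\cA_j,\ B\in\cA_{[k,n]},\ j<k.
\]
This applies in particular to the isotropic chain in an i.i.d.\ field with bounded, compactly supported density \cite[Corollary 4.1]{HSS}. Expanding in Pauli matrices yields (A) with $C_0=9C'$. Therefore
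\[
\E\,Q([1,j],[k,n])\le C(k-j)e^{-\eta(k-j)/2},\qquad \E\,\Theta([1,j],[k,n])\le Ce^{-\kappa(k-j)} .
\]
At the cost of a smaller rate, the first bound removes the factor $n$ from \cite[Theorem 4.2]{HSS}. For single-site observables a volume-independent bound was already obtained in \cite{SW}. Here the observables may be supported on entire half-chains, and the prefactor does not depend on their supports, a point raised in \cite{ANSS}.

\section{Concluding Remarks}\label{sec:conrem}

\subsection{The work by Friesdorf et al.}

Theorem 1 of \cite{FWBSE} has two parts. Part (a) assumes that $\tau_t(A)$ is approximated, uniformly in $t$, by the evolution under a Hamiltonian restricted to a neighborhood of the support of $A$. This implies a commutator bound such as (U). It also assumes that the spectrum is simple and that Hamiltonians restricted to different regions have no gaps in common. The conclusion is exponential decay of correlations in all eigenstates. Theorem~\ref{thm:factor} needs only the commutator bound and (S), and gives factorization in trace norm.

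Part (b) has a weaker dynamical hypothesis than ours, confined to low energies. It requires all eigenvalues to be simple and unpaired, and its prefactor contains the number of eigenvalues up to the energy considered. In the bulk of the spectrum this number is exponential in the volume. Theorem~\ref{thm:cluster} has no such factor. The area law in \cite{FWBSE} is restricted to chains, and both parts assume deterministic bounds.

\subsection{Open questions}

Our results are implications, and we have not verified (U) or (A) for any new model. For $\nu\ge2$ we do not know whether $d^{1/\nu}$ can be replaced by $d$ in the averaged part of Theorem~\ref{thm:factor}, or whether the power $2\nu-1$ in (\ref{eq:clusterU}) is optimal. The example in Proposition~\ref{prop:sharp} uses spins whose size grows with $d$, so a smaller prefactor may be possible for bounded spins. Finally, Section~\ref{sec:factor} uses the simplicity of the whole spectrum. It would be interesting to know whether, in higher dimensions, uniqueness of the ground state is enough for its area law.

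\end{document}
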